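# A short proof of fuzzy-temperature fault tolerance for squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty, Patitz, Reishus, Schweller and Summers showed that $O(\log n)$ tile types assemble an $n\times n$ square in the two-handed model at temperature 2, even if arbitrary temperature-1 growth is allowed. We give a short, self-contained proof. In our gadgets, every path between two weak glues passes through one tile, the *hub*. Two hubs cannot occupy the same cell, and this fixes the structure of every stable assembly, however it was formed.

## 1. Known results and what is new

Almost all $n\times n$ squares need $\Omega(\log n/\log\log n)$ tile types at temperature 2 [2]. This order is attained in the seeded model without fault tolerance [3]. With fuzzy-temperature fault tolerance, the best bound we know is the $O(\log n)$ of Doty et al. [1], and we know of no other proof of it. Schweller's recent $O(\log^* n)$ bound [4] concerns a different regime, temperature $16n$.

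We prove the theorem of [1] in the following form. The terms are defined in Section 2.

**Theorem.** For every $n\ge2$ there is a set $T$ of $O(\log n)$ tile types and an $n\times n$ assembly $Q$ such that, at temperature 2:

1. $Q$ is the only producible terminal assembly.
2. Every stable assembly over $T$ is a subassembly of $Q$ and can grow into $Q$.

In particular, $T$ assembles the $n\times n$ square with fuzzy-temperature fault tolerance.

The difficulty is that, at temperature 1, two incomplete strands can run side by side through a counter, skip its checks, and close up into a stable cycle. The proof in [1] prevents this with several families of two-path "hairpin" gadgets. It relies on a condition on paths that span several counter values, and on separate arguments for northward and southward growth.

The new ingredient here is the hub, which makes it impossible for two strands to cross the same gadget position (Lemma 3). This replaces the hairpins, the path condition and the analysis of growth orders. The construction needs only two wiring patterns and one automaton. It yields rectangles of exact dimensions, so no separate padding tile sets are needed. We do not improve the asymptotic bound or optimize constants.

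From [1] we keep the comb of counters, the use of two columns per counter value, and the idea of routing the path between two weak glues through the bumps that encode data. Zig-zag counters go back to [2], and reading data by geometric blocking also appears in [5, 6]. No result from these papers is assumed.

## 2. The model and a sufficient condition

A *tile type* is a non-rotatable unit square with a glue on each side. A glue is *strong* (strength 2), *weak* (strength 1) or null. Glues that we do not specify are null. An *assembly* is a nonempty, possibly infinite, placement of tiles on distinct cells of $\mathbb Z^2$, considered up to translation. Equal non-null glues that face each other form a *bond*. Paths and connectivity in an assembly refer to bonds.

An assembly is *$\tau$-stable* if every cut has total strength at least $\tau$. At temperature $\tau$, two assemblies *attach* if they can be placed without overlap so that their union is $\tau$-stable. The *producible* assemblies are those obtained from single tiles by attachments. An assembly *grows* by attaching producible assemblies, and is *terminal* if none can attach. Unless stated otherwise, $\tau=2$.

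A tile set is *fuzzy-temperature fault-tolerant* [1] if the following holds. Whenever $\alpha$ is producible at temperature 1 and is 2-stable, every terminal assembly into which $\alpha$ grows at temperature 2 is producible at temperature 2. Statements 1 and 2 of the Theorem imply this, because they make $Q$ the only stable terminal assembly.

Call a finite assembly $Q$ **safe** if it is producible and every stable assembly over its tile types is a subassembly of $Q$.

**Lemma 1.** A safe assembly $Q$, with its set of tile types, satisfies statements 1 and 2.

*Proof* (the argument is as in [7]). Nothing attaches to $Q$, since no stable assembly is larger. Let $\alpha$ be a stable proper subassembly. In the binary tree of attachments producing $Q$, take a lowest node with tiles both inside and outside $\alpha$. One of its children lies inside $\alpha$, the other lies outside, and they bind with strength at least 2. So the second child attaches to $\alpha$. Thus $\alpha$ is not terminal, and by repeating this step it grows into $Q$. ∎

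We build the square from safe rectangles, called *bars*. Fix the constants $c=110$ and $H=4c+1$.

**Proposition 2.** Let $k,\ell,h,D$ be integers with $16\le\ell\le2^k$, $h\ge kH+4$ and $0\le 8D\le\ell-8$. Let $p$ be a power of two. There is a safe assembly of shape $[0,\ell)\times[0,h)$, with $O(h)$ tile types and null glues on its boundary, such that:

- **(a)** No connected assembly over its tile types contains two copies of the tile at $(0,0)$, called the *root*.
- **(b)** The tile types at the cells $(8x,h-1)$ with $p\mid x$ and $0\le x<D$ occur only at these cells. The type at $(8D,h-1)$ occurs only there.

Properties (a) and (b), and the parameters $p$ and $D$, serve only to join bars together in Section 5.

## 3. Construction of a bar

### The automaton

The bar counts from $0$ to $N=\lfloor\ell/8\rfloor-1$. For $0\le x<2^k$, let $x_i$ be the bit of $x$ of weight $2^i$. For $0\le i\le k$, the *state* $s_i(x)$ records:

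- whether $p$ divides $x\bmod 2^i$;
- for each $a\in\{0,D,N\}$, whether $x\bmod2^i$ is less than, equal to or greater than $a\bmod 2^i$.

For $i<k$, the *step* $t_i(x)$ is the pair $(s_i(x),x_i)$. The following facts are immediate.

- **(C1)** $s_0(x)$ does not depend on $x$. For fixed $i$, $t_i(x)$ determines $s_{i+1}(x)$.
- **(C2)** $s_k(x)$ tells whether $p\mid x$, and how $x$ compares with $0$, $D$ and $N$.
- **(C3)** For $x\ge1$, the bits $x_i$ and $(x-1)_i$ differ exactly when $x\bmod 2^i=0$, which $s_i(x)$ records.

There are at most 54 states and 108 steps. We call the steps and the two bit values *colours*, and give them distinct numbers in $\{1,\dots,c\}$.

### The pieces

A *piece* is a polyomino with a distinguished cell, the *hub*, and four paths from the hub, the *arms*. The arms share only the hub. Their far ends are the *pins*.

```
   o-P . P
   |     |
   o-o . o
     |   |
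     o . o-o
     |     |
     o-o o-o         . . . o-o-o-o-o
       | |                 |       |
   . o-#-o           . P-o-#-o-P . P
     | |
     o o-o-o
     |     |
     o . o-o
     |   |
   o-o . o
   |     |
   o-P . P
```

*Left: a bit piece, drawn for $c=2$ with both colours equal to 1. Right: a turn piece, whose hub is also a pin. The symbols are `#` for the hub, `P` for a pin, `o` for other arm cells, and `.` for the remaining cells.*

A **bit piece** has a west colour $a$ and an east colour $b$. Put its hub at the origin. In each of the columns $\pm2$, the two *dominoes of colour $j$* occupy rows $\{2j-1,2j\}$ and $\{-2j+1,-2j\}$. The piece lies in rows $-2c,\dots,2c$ and consists of:

- all of columns $-1,0,1$;
- in column $2$, the dominoes of colour $b$;
- in column $-2$, everything except the dominoes of colour $a$.

The two upper arms go from the hub to $(1,0)$ and, through $(0,1)$, to $(-1,1)$. They then run north to the pins $(\pm1,2c)$. The two lower arms are their images under a half turn. Finally, wherever an arm passes a domino belonging to the piece, replace its step between those two rows by the three-step detour through the domino.

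Two bit pieces with hubs at $(0,0)$ and $(4,0)$ share column 2, their *gutter*. By construction:

> **(G)** If their facing colours agree, the two pieces fill the gutter without overlap. Otherwise their upper arms collide in the gutter, and so do their lower arms.

A **turn piece** is a rectangle of width 8 and height at least 2. With its lower left cell at the origin, its hub is $(3,0)$ and its pins are $(1,0),(3,0),(5,0),(7,0)$. The first three arms lie in row 0, one of them having length zero. The fourth goes through $(3,1),\dots,(7,1)$.

### The layout

Place the following pieces, where $0\le i<k$ and $y_i=2+2c+iH$. The $L$ and $R$ pieces are bit pieces. The $A$ and $B$ pieces are turn pieces, with each $B$ reflected top to bottom.

| Piece | Range | Position | West, east colour | Type |
|---|---|---|---|---|
| $L(x,i)$ | $1\le x\le N$ | hub at $(8x+2,y_i)$ | $(x-1)_i,\ t_i(x)$ | $(L,i,t_i(x))$ |
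| $R(x,i)$ | $0\le x<N$ | hub at $(8x+6,y_i)$ | $t_i(x),\ x_i$ | $(R,i,t_i(x))$ |
| $A(x)$ | $0\le x\le N$ | $[8x,8x+8)\times[kH+2,h)$ | | $(A,s_k(x))$ |
| $B(x)$ | $0\le x<N$ | $[8x+4,8x+12)\times[0,2)$ | | $B$ |

For $X\in\{L,R\}$, the *leg* $X(x)$ is the stack of the $k$ pieces $X(x,i)$. The pieces form one zig-zag chain:

```
 A(0)--+     +--A(1)--+     +-- ... --+     +--A(N)
       |     |        |     |         |     |
      R(0)  L(1)     R(1)  L(2)    R(N-1)  L(N)
       |     |        |     |         |     |
       +--B--+        +--B--+         +--B--+
```

Facing colours agree. So by (G) the pieces tile $[0,\ell)\times[0,h)$, except for one connected region at each end. Add these two regions to $A(0)$ and $A(N)$ respectively. Extend the westmost arm of $A(0)$ into column 0 and down to $(0,0)$, so that its pin is the root.

Consecutive pieces of the chain meet at a *joint*, where two pins face two pins. Number the joints along the leg $X(x)$ as $0,\dots,k$ from the bottom. At joint $i$, give the two facing pairs of pins the weak glues

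$$(X,i,s_i(x),\mathrm{west})\qquad\text{and}\qquad(X,i,s_i(x),\mathrm{east}).$$

By (C1)–(C3), the type of a piece determines its shape, arms, colours and weak glues. For each piece type, extend the arms to a spanning tree of the piece. Use one tile type for each cell, and a new strong glue for each tree edge. This defines the bar.

There are $O(k)$ types of bit piece, each of size $O(1)$, and $O(1)$ types of turn piece, each of size $O(h)$. So there are $O(h)$ tile types. The bar is producible: build each piece along its tree, then attach the pieces in chain order by two weak bonds each. Property (b) follows from (C2), because $(8x,h-1)$ is the upper left cell of $A(x)$.

## 4. The bar is safe

The positions in the table make sense for every integer $x$. They give a doubly infinite chain of *slots*, with horizontal period 8. A slot prescribes a hub cell and a kind of piece: $A$, $B$, $(L,i)$ or $(R,i)$.

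In any assembly over the bar's tile types, a *fragment* is a connected component under strong bonds. Each strong glue names one tree edge of one piece type. A fragment is therefore a subtree of a single translated piece, whose type and colours it inherits. The fragment *occupies* a slot if that piece has the slot's kind and hub cell.

**Lemma 3 (hub lemma).** Let $\alpha$ be a connected assembly in which every fragment contains at least two pins. After a translation, the fragments occupy consecutive slots, one per slot. Two fragments are bonded exactly when their slots are consecutive.

*Proof.* Translate $\alpha$ so that one fragment occupies a slot. A weak glue determines the kinds of the two pieces it joins and the offset between their hubs. So a weak bond leads from a fragment in a slot to a fragment in the previous or next slot. By connectivity, all fragments occupy slots, and the occupied slots are consecutive.

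Each fragment contains the tree path between two pins, and hence its hub. Since tiles cannot overlap, no two fragments occupy the same slot. Connectivity now forces consecutive fragments to be bonded. ∎

**Proof of (a).** Suppose a simple path joins two roots, and let $\alpha$ consist of its tiles. A tile has at most one weak glue, and a root has none. So each maximal strongly bonded stretch of the path runs between two distinct pins, and Lemma 3 applies. The two roots lie in different fragments, both of the type of $A(0)$. The later one must be bonded to the fragment in the preceding slot. But $A(0)$ has no glue facing that slot, a contradiction. ∎

**Proof of safety.** Let $\alpha$ be any stable assembly, finite or infinite. If it is a single fragment, it is part of a piece of the bar and we are done. Otherwise at least two weak bonds leave each fragment, at distinct pins, so Lemma 3 applies.

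*Step 1: facing colours agree.* Cut $\alpha$ between two consecutive fragments. Only the two weak bonds of their joint can cross this cut, so both are present. Hence every fragment contains both of its arms leading to any occupied neighbouring slot.

Now take two fragments that share a gutter. Their legs are joined by a turn, and all slots between them in the chain are occupied. If the turn is an $A$, both fragments contain their upper arms. If it is a $B$, both contain their lower arms. By (G), their facing colours agree.

*Step 2: one leg embeds.* Choose a leg of slots containing the most fragments. Say it has kind $X\in\{L,R\}$, and its fragments have indices $i=a,\dots,b$. We claim that some leg $X(z)$ of the bar has the same types at these indices.

Each single type occurs in the bar. Suppose inductively that the bar's leg $X(y)$ matches at indices $a,\dots,j-1$, and let its leg $X(x)$ match at index $j$. The glues at joint $j$ give $s_j(y)=s_j(x)$. Let $z$ take its lowest $j$ bits from $y$ and its other bits from $x$. Then $t_i(z)=t_i(y)$ for $i<j$ and $t_j(z)=t_j(x)$. Also $s_k(z)=s_k(x)$ by (C1), so the leg $X(z)$ exists in the bar by (C2). It matches at $a,\dots,j$, which proves the claim.

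Translate $\alpha$ horizontally by a multiple of 8, so that the chosen leg lies on the matching leg of the bar.

*Step 3: the rest is forced.* Call a fragment *correct* if the bar has a piece of the same type in its slot. The fragments of the chosen leg are correct. We proceed outward along the chain, in either direction.

Let $F$ be the next fragment, and $E$ the correct fragment just before it. Since $E$ has glues facing $F$, the bar has a piece $P$ in the slot of $F$. Moreover, $F$ and $P$ have the same glues facing $E$. If $F$ is in a turn slot, these glues determine its type, so $F$ is correct.

Otherwise $F$ lies in a leg, at some index $i$. The preceding leg has a fragment $G$ at index $i$. Indeed, either that leg is full, or it is the chosen leg. In the second case the occupied parts of both legs start at the turn between them, and the chosen leg's part is at least as long. The fragment $G$ is correct by induction. By Step 1, $F$ and $P$ therefore have the same colour facing $G$.

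- If the two legs are joined by an $A$, this colour is the step $t_i$, which determines the type.
- If they are joined by a $B$, then $E$ lies below $F$, so the glues facing $E$ give the state $s_i$. The colour is the bit $x_i$ in an $R$ leg and the bit $(x-1)_i$ in an $L$ leg. By (C3), the state and this bit determine the step, and hence the type.

So $F$ is correct. Thus every fragment is correct, and $\alpha$ is a subassembly of the bar. This completes the proof of Proposition 2. ∎

## 5. Proof of the Theorem

By Lemma 1, it suffices to find a safe $n\times n$ assembly with $O(\log n)$ tile types.

Let $k=\lceil\log_2n\rceil$, and let $w=O(\log n)$ be the least power of two with $w\ge kH+4$. Only finitely many $n$ satisfy $n<2w$. For these, use one tile type per cell, with distinct strong glues along a spanning tree of the square.

For $n\ge 2w$, put $d=w(\lfloor n/w\rfloor-1)$, so that $d\ge w$ and $w\le n-d<2w$. Take three bars with disjoint sets of tile types and glues:

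- a *base*, with $\ell=n$, $h=w$, $p=w/8$ and $D=d/8$;
- a *regular post*, with $\ell=n-w$ and $h=w$;
- a *last post*, with $\ell=n-w$ and $h=n-d$.

For the posts take $p=1$ and $D=0$, and exchange the two coordinate axes. They then stand upright, with the root still at the lower left.

On top of the base, put regular posts starting at columns $0,w,\dots,d-w$, and the last post starting at column $d$. This fills the square. Join each post's root to the base tile below it by a new strong glue, using one glue for all regular posts and another for the last post. By (a) and (b), adding these glues to the tile types concerned puts them at exactly these places. The resulting square $Q$ is producible and has $O(\log n)$ tile types.

Let $\alpha$ be a stable assembly over these types. Delete its new bonds. Each remaining component uses the tile types of just one of the three bars. Every new bond joins a post component to a base component, and by (a) each post component meets at most one new bond. So either there is a single component, or there is one base component with post components hanging from it by one bond each.

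Any cut of a component therefore extends to a cut of $\alpha$ of the same strength, so every component is stable. By Proposition 2, each is a subassembly of its bar. This settles the case of a single component.

Otherwise, align the base component with the base of $Q$. By (b), each new bond of $\alpha$ now coincides with a bond of $Q$ carrying the same glue. Each post component thus has its root on the root of a post of the right kind. The root occurs only once in a post, so the component agrees with that post. Hence $\alpha$ is a subassembly of $Q$, and $Q$ is safe. ∎

**Remark.** Every stable assembly of this system is itself producible at temperature 2. Within a bar it is a chain of strongly bonded trees joined by pairs of weak bonds, and parts of different bars are joined by strong bonds. So lowering the temperature to 1 creates no new 2-stable assembly at all.

## References

1. D. Doty, M. J. Patitz, D. Reishus, R. T. Schweller, S. M. Summers. *Strong fault-tolerance for self-assembly with fuzzy temperature.* FOCS 2010. arXiv:1004.0995.
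2. P. W. K. Rothemund, E. Winfree. *The program-size complexity of self-assembled squares.* STOC 2000.
3. L. Adleman, Q. Cheng, A. Goel, M.-D. Huang. *Running time and program size for self-assembled squares.* STOC 2001.
4. R. Schweller. *Huge squares, hot tiles, tiny logs: $N\times N$ squares from $O(\log^{\ast}N)$ tile types in the high-temperature two-handed assembly model.* arXiv:2612.04664, 2026.
5. E. D. Demaine, M. L. Demaine, S. P. Fekete, M. Ishaque, E. Rafalin, R. T. Schweller, D. Souvaine. *Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues.* Natural Computing 7, 2008. arXiv:0803.0316.
6. M. Cook, Y. Fu, R. T. Schweller. *Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D.* SODA 2011. arXiv:0912.0027.
7. D. Doty. *Producibility in hierarchical self-assembly.* arXiv:1304.7804, 2013.
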